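\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Adaptive Credible Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Bayesian credible bands can adapt wherever confidence bands can. For any confidence band there is a prior whose credible band, without inflation, has nearly its nominal coverage and at most twice the width, at every function that the given band covers with high probability. For any estimator and any metric loss there is a prior whose posterior risk is at most twice the risk of the estimator at every point. These are finite-sample results. They hold for general compact models and, up to an arbitrarily small error, for regression with no restriction on the function. We also obtain priors that do not depend on the sample size, both for bands and for adaptive posterior contraction in an arbitrary loss.
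\end{abstract}

\section{Introduction}

\subsection{Motivation}

Consider the regression model
\begin{equation}\label{eq:model}
Y_i=f(x_i)+\sigma\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
with independent standard Normal errors and with $f$ in a class $\cH$. A band $B=(L,U)$ is \emph{honest} if
\[
\inf_{f\in\cH}\P_f\{L\le f\le U\}\ge 1-\alpha ,
\]
and it is \emph{adaptive} if it becomes narrower when $f$ happens to be smooth. Low (1997) and Genovese and Wasserman (2008) showed that these goals conflict over the usual smoothness classes.

Much is now known about how to escape the conflict. One can cover a surrogate for $f$ (Genovese and Wasserman 2008) or cover $f$ at most points (Cai, Low and Ma 2014). One can discard deceptive functions (Gin\'e and Nickl 2010; Hoffmann and Nickl 2011; Bull 2012; Armstrong 2021) or impose a shape constraint (D\"umbgen 2003). One can also settle for $L^2$ balls (Cai and Low 2006; Robins and van der Vaart 2006; Aronow and Lopatto 2026). Each remedy comes with a procedure built for the purpose.

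In applications, however, bands are often read off a posterior distribution, as Wahba (1983) proposed. Cox (1993) and Freedman (1999) showed that credible sets can have very poor coverage. Szab\'o, van der Vaart and van Zanten (2015b) showed that standard hierarchical priors fail even in a problem where honest adaptive sets are known to exist. There are positive results, but the adaptive ones that we know of share two limitations:
\begin{enumerate}
\item They rest on the structure of particular priors, models and losses.
\item The credible set is inflated, or it is intersected with a second set whose size is calibrated separately.
\end{enumerate}
This leaves a basic question. Is there some adaptation that a confidence band can achieve and that no posterior can? The same question arises for estimation, where the general theory of posterior contraction is tied to Hellinger-type losses.

Our aim is to answer both questions in general. At a given sample size the answer is no, apart from a factor of two.

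\subsection{Credible Bands}\label{sec:credible}

Let $\nu$ be a distribution on $\cH$, which we think of as a posterior. Given a center $c_\nu$, the credible set of level $1-\alpha$ is
\begin{equation}\label{eq:C}
C_\nu=\{g:\ \|g-c_\nu\|\le r_\nu\},\qquad
r_\nu=\inf\bigl\{r:\ \nu\{g:\|g-c_\nu\|\le r\}>1-\alpha\bigr\}.
\end{equation}
For bands we use the supremum norm, and we center at the interquartile mean
\[
c_\nu(x)=2\int_{1/4}^{3/4}Q_\nu(x,u)\,du ,
\]
where $Q_\nu(x,\cdot)$ is the quantile function of $g(x)$ under $\nu$. For $L^2$ balls we center at the mean of $\nu$. We also consider the equal-tailed intervals
\begin{equation}\label{eq:I}
I_\nu(x)=\bigl\{t:\ \nu\{g(x)\ge t\}\ge\tau\ \text{ and }\ \nu\{g(x)\le t\}\ge\tau\bigr\}.
\end{equation}

The idea of the paper is as follows. When $f$ is drawn from the prior, every credible band has its nominal coverage. It is also about as narrow as any honest band $B$, because $B$ usually contains $f$ and so usually holds most of the posterior mass. Thus every prior behaves well \emph{on its own average}. Now let the prior move toward the functions at which it behaves worst. At a fixed point of this process, the worst case equals the average.

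\subsection{Summary of Results}

Section \ref{sec:calibrated} gives the basic inequality, Theorem \ref{thm:main}. It produces one prior that controls the coverage of the credible set and the spread of the posterior together, at every $f$. Theorem \ref{thm:all} extends it to the class of all functions in (\ref{eq:model}). Corollary \ref{cor:risk} deduces that the whole risk function of any estimator is matched by a posterior within a factor of 2.

Section \ref{sec:bands} treats bands. Theorems \ref{thm:lower} and \ref{thm:upper} give a necessary and sufficient condition for an honest band to adapt to an arbitrary target width $w(f)$. Whenever the condition holds, some credible band attains the target up to a constant. Theorem \ref{thm:match} shows that if a given band covers $f$ with probability $1-\delta$, then the credible band of a suitable prior satisfies
\[
\P_f\{\text{it misses } f\}\le\alpha+\sqrt\delta,\qquad
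\P_f\{\text{it is more than twice as wide}\}\le\sqrt\delta+\delta/\alpha .
\]
Theorem \ref{thm:pointwise} does the same for average coverage and for bands of variable width.

Two standard problems illustrate the results. In Example \ref{ex:holder}, the posterior adapts in supremum norm over all H\"older balls, and its plain credible band covers every self-similar function. In Example \ref{ex:sobolev}, the plain credible ball around the posterior mean is honest over an entire Sobolev ball, and it adapts over the largest range that any confidence set can.

These priors depend on the sample size. Theorems \ref{thm:sequence} and \ref{thm:contract} remove that dependence. The first gives credible bands that are valid at all sample sizes at once. The second gives a single prior that attains the adaptive rates of a given estimator, in any loss, over any countable chain of classes.

The proofs are in Section \ref{sec:proofs}. They establish that the priors exist but do not give formulas for them.

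\subsection{Related Work}

The closest work is M\"uller and Norets (2016). They used a fixed point theorem to find priors under which credible sets are confidence sets. Duanmu, Roy and Smith (2023) treated compact parameter spaces, using smoothed credible regions. The case $\Delta=0$ of Theorem \ref{thm:main} is essentially their result, and we owe the fixed point idea to M\"uller and Norets. The same passage from an average to a uniform bound underlies the existence of competitive equilibria and of Levin's (1976) neutral measures. Coverage alone, however, says nothing about size. What is new here is the simultaneous control of width and of posterior spread at each $f$, and the priors that serve all sample sizes.

Coverage for specific adaptive priors is studied by Szab\'o, van der Vaart and van Zanten (2015a), Ray (2017), Rousseau and Szab\'o (2020) and Castillo and Ro\v{c}kov\'a (2021). These papers use self-similarity or polished tail conditions, together with inflation or intersection. For the problem in Example \ref{ex:sobolev}, Szab\'o, van der Vaart and van Zanten (2015b) obtained honesty by tuning the prior with an estimate of risk.

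General contraction theorems are due to Ghosal, Ghosh and van der Vaart (2000) and Shen and Wasserman (2001). Other losses have required special constructions, as in Castillo (2014), Hoffmann, Rousseau and Schmidt-Hieber (2015) and Naulet (2022). That a posterior draw is within a factor of 2 of any estimator \emph{on average over the prior} is well known; see, for example, Jalal et al.\ (2021). Wald's complete class theorems match a risk function by a Bayes point estimate, but they do not control the spread of the posterior.

\subsection{Notation}

Unless stated otherwise we make the following assumption.

\medskip\noindent
\textbf{(A)} \emph{$\cH$ is a compact metric space. The data $Y$ take values in a standard Borel space. Their laws $\P_f$ are mutually absolutely continuous, and $f\mapsto\P_f$ is continuous in total variation.}

\medskip\noindent
This covers Gaussian regression, white noise, and sampling from positive densities. The data may include independent randomization, which does not affect the posterior. All procedures are assumed measurable.

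We write $\cP$ for the set of distributions on $\cH$ with the weak topology, and $\Pi=\Pi(\cdot\mid Y)$ for the posterior. We abbreviate $C_\Pi$ and $I_\Pi$ to $C$ and $I$. Throughout, $0<\alpha\le1/4$, and ``lsc'' means lower semicontinuous.

When we discuss bands, $\cH$ is a set of continuous functions on a compact metric space $\cX$, possibly finite, and $\|\cdot\|$ is the supremum norm. We identify a band $B=(L,U)$ with the closed set $\{g:L\le g\le U\}$. We write $B(x)=[L(x),U(x)]$ and $W(B)=\sup_x\,(U(x)-L(x))$.

A \emph{loss} $d$ is a pseudometric, defined on $\cH$ and on the values of the estimators, that is continuous on $\cH\times\cH$.

\section{Calibrated Priors}\label{sec:calibrated}

We first put the different notions of coverage in a common form.

\begin{definition}
A \emph{miss function of level $\alpha$} is a Borel map $M:\cH\times\cP\to[0,1]$ such that $M(f,\cdot)$ is lsc for every $f$ and $\int M(f,\nu)\,\nu(df)\le\alpha$ for every $\nu$.
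\end{definition}

\begin{lemma}\label{lem:miss}
\begin{enumerate}
\item[(a)] With either center in Section \ref{sec:credible}, $\one\{f\notin C_\nu\}$ is a miss function of level $\alpha$.
\item[(b)] If $B$ is a band with $\nu(B^c)<\alpha$, then the credible band satisfies $W(C_\nu)\le2W(B)$.
\item[(c)] For any distribution $\xi$ on $\cX$, $\xi\{x:f(x)\notin I_\nu(x)\}$ is a miss function of level $2\tau$. If $\cX$ has $n$ points, $\one\{f(x)\notin I_\nu(x)\text{ for some }x\}$ is a miss function of level $2n\tau$.
\item[(d)] If $\nu\{g(x)\notin B(x)\}<\tau$, then $I_\nu(x)\subset B(x)$.
\end{enumerate}
\end{lemma}

In the next theorem, $\Delta(g,y)$ is any measure of disagreement between a function and the data. The theorem says that the posterior expectation of $\Delta$ can be held to its sampling expectation while coverage is maintained.

\begin{theorem}[Calibration]\label{thm:main}
Let $M$ be a miss function of level $\alpha$. Let $a(y)\ge0$ and $\Delta(g,y)\ge0$ be Borel, with $\Delta$ lsc in $g$. Then there is a prior such that, for every $f\in\cH$,
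\begin{equation}\label{eq:main}
\E_f\bigl[a(Y)M(f,\Pi)\bigr]+\E_f\int\Delta(g,Y)\,\Pi(dg\mid Y)\ \le\ \alpha\,\E_f\,a(Y)+\E_f\,\Delta(f,Y).
\end{equation}
\end{theorem}

Compactness is not needed in the regression model.

\begin{theorem}[All Functions]\label{thm:all}
In model (\ref{eq:model}), let $\cH$ be any closed subset of $\R^n$, for instance $\R^n$ itself. Suppose the right side of (\ref{eq:main}) is finite for some $f$. Then for each $\varepsilon>0$ there is a proper prior such that (\ref{eq:main}) holds for every $f\in\cH$ with $\varepsilon$ added to the right side. Lemma \ref{lem:miss} remains valid for bands in this setting.
\end{theorem}

\begin{corollary}[Posterior Risk]\label{cor:risk}
For any loss $d$, any estimator $\hat f$ and any $p\ge1$, there is a prior such that
\[
\Bigl(\E_f\int d(g,f)^p\,\Pi(dg\mid Y)\Bigr)^{1/p}\le 2\,\bigl(\E_f\,d(\hat f,f)^p\bigr)^{1/p}
\qquad\text{for every } f\in\cH .
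\]
The constant 2 cannot be reduced.
\end{corollary}

In particular, every minimax rate and every adaptive rate of estimation is a rate of posterior contraction.

\begin{remark}\label{rem:keep}
A preferred prior $\pi_0$ need not be abandoned. Let $b(f)$ denote the right side of (\ref{eq:main}), and let $0<\varepsilon<1$. The prior in Theorem \ref{thm:main} can be taken of the form $\varepsilon\pi_0+(1-\varepsilon)\pi_1$ if we add $\frac{\varepsilon}{1-\varepsilon}\int b\,d\pi_0$ to the bound.
\end{remark}

\section{Adaptive Bands}\label{sec:bands}

\subsection{Single Sample Size}

\subsubsection{Lower Bounds}

Let $w:\cH\to(0,\infty)$ be a Borel target width. Draw $f$ from a prior $\pi$, draw $Y$ from $\P_f$, and draw $f'$ from the posterior. Define
\[
\eta(w)=\sup_{\pi\in\cP}\ \P\bigl\{\|f-f'\|>w(f)\bigr\}.
\]
The next result is the mixture argument of Low (1997) and of Genovese and Wasserman (2008), stated for an arbitrary prior.

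\begin{theorem}[Lower Bound]\label{thm:lower}
If a band satisfies $\P_f\{f\notin B\}\le\delta$ and $\P_f\{W(B)>w(f)\}\le\gamma$ for all $f\in\cH$, then $\eta(w)\le2\delta+\gamma$.
\end{theorem}

\subsubsection{Achievability}

This is the only obstruction, and credible bands face no other.

\begin{theorem}\label{thm:upper}
If $\eta>0$ and $\eta(w)\le\eta$, then there is a prior such that, for all $f\in\cH$,
\[
\P_f\{f\notin C\}\le\alpha+\sqrt\eta,\qquad \P_f\{W(C)>4w(f)\}\le\sqrt\eta+\eta/\alpha .
\]
\end{theorem}

Usually a good band is already known. It can then be matched on each data set, and at each function that it covers.

\begin{theorem}[Matching a Band]\label{thm:match}
Let $B$ be any band and let $\delta>0$. There is a prior such that, for every $f\in\cH$ with $\P_f\{f\notin B\}\le\delta$,
\[
\P_f\{f\notin C\}\le\alpha+\sqrt\delta,\qquad \P_f\{W(C)>2W(B)\}\le\sqrt\delta+\delta/\alpha .
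\]
\end{theorem}

Equal-tailed intervals retain any spatial adaptivity that $B$ has. Part (a) below concerns average coverage in the sense of Wahba (1983).

\begin{theorem}\label{thm:pointwise}
Let $B$ be any band and let $\delta>0$.
\begin{enumerate}
\item[(a)] Let $\xi$ be a distribution on $\cX$ and let $\tau=\alpha/2$. There is a prior such that, whenever $\E_f\,\xi\{x:f(x)\notin B(x)\}\le\delta$,
\[
\E_f\,\xi\{x:f(x)\notin I(x)\}\le\alpha+\sqrt\delta,\qquad
\E_f\,\xi\{x:I(x)\not\subset B(x)\}\le2(\sqrt\delta+\delta/\alpha).
\]
\item[(b)] Let $\cX$ have $n$ points and let $\tau=\alpha/2n$. There is a prior such that, whenever $\P_f\{f\notin B\}\le\delta$, the band $I$ covers $f$ with probability at least $1-\alpha-\sqrt\delta$, and it lies inside $B$ with probability at least $1-2n(\sqrt\delta+\delta/\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thm:all}, the last two theorems and Corollary \ref{cor:risk} hold for $\cH=\R^n$ in model (\ref{eq:model}), up to an arbitrarily small additive error. Their proofs also apply, with $g^\star$ in place of $g$ in the definitions, when the object to be covered is a surrogate $f^\star$ that depends continuously on $f$. The soft-thresholded surrogate suggested by Genovese and Wasserman (2008) is one example.
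\end{remark}

Often an estimator adapts on all of $\cH$, while its accuracy can be judged from the data only on a subset. One prior then does both jobs.

\begin{theorem}\label{thm:both}
Suppose that an estimator $\hat f$ and a statistic $\hat r\ge0$ satisfy
\[
\E_f\|\hat f-f\|\le w(f)\quad\text{and}\quad \E_f\,\hat r\le w(f)\qquad\text{for all }f\in\cH .
\]
Let $0<c\le1$ and $\varepsilon>0$. There are constants $p,K>0$, depending only on $\alpha,c,\varepsilon$, and a prior such that, for all $f\in\cH$ and $t>0$,
\begin{align*}
\E_f\,\Pi\{\|g-f\|>t\,w(f)\mid Y\}&\le Kt^{-p},\\
\P_f\{W(C)>4t\,w(f)\}&\le Kt^{-p}/\alpha,\\
\P_f\{f\notin C\}&\le\alpha+\varepsilon+\P_f\{\hat r<c\,w(f)\}.
\end{align*}
\end{theorem}

\subsubsection{Examples}

\begin{example}[H\"older Balls]\label{ex:holder}
Let $(\psi_{jk})$ be a continuous orthonormal wavelet basis on $[0,1]$. We use only that level $j\ge0$ has $O(2^j)$ elements and that $\|\sum_kb_k\psi_{jk}\|=O(2^{j/2}\max_k|b_k|)$. Observe the coefficients $Y_{jk}=f_{jk}+n^{-1/2}\epsilon_{jk}$. For $0<\beta_0\le\beta\le\beta_1$, let
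\[
\cH(\beta)=\{f:\ |f_{jk}|\le R\,2^{-j(\beta+1/2)}\text{ for all }j,k\},\qquad
\rho_n(\beta)=\Bigl(\frac{\log n}{n}\Bigr)^{\beta/(2\beta+1)},
\]
and take $\cH=\cH(\beta_0)$. Fix $N\ge 1$ and $R_0>0$. Call $f$ \emph{self-similar} if, for some $\beta\in[\beta_0,\beta_1]$, it lies in $\cH(\beta)$ and every $N$ consecutive levels contain a coefficient with $|f_{jk}|\ge R_02^{-j(\beta+1/2)}$.

For each $\varepsilon>0$ there are priors $\pi_n$ with the following properties. Uniformly over $\beta$ and over $f\in\cH(\beta)$, the posterior contracts in supremum norm at rate $\rho_n(\beta)$, and $W(C)=O_P(\rho_n(\beta))$. Uniformly over self-similar $f$, the coverage of $C$ is at least $1-\alpha-\varepsilon-o(1)$.
\end{example}

\begin{example}[Sobolev Balls]\label{ex:sobolev}
Observe $Y_i=f_i+n^{-1/2}\epsilon_i$ for $i\ge1$. Let $\mathcal S(\beta)=\{f:\sum_i i^{2\beta}f_i^2\le R^2\}$ and take $\cH=\mathcal S(\beta_0)\subset\ell^2$. Let $C$ be the $\ell^2$ credible ball around the posterior mean. For each $\varepsilon>0$ there are priors $\pi_n$ such that $\P_f\{f\in C\}\ge1-\alpha-\varepsilon$ for \emph{all} $f\in\cH$, and such that for each $\beta\ge\beta_0$,
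\[
\sup_{f\in\mathcal S(\beta)}\E_f\,r_\Pi=O\bigl(n^{-\beta/(2\beta+1)}+n^{-2\beta_0/(4\beta_0+1)}\bigr).
\]
The ball therefore adapts over $\beta_0\le\beta\le2\beta_0$. No honest confidence set has a better rate (Robins and van der Vaart 2006).
\end{example}

\subsection{All Sample Sizes}

Now suppose that for each $n$ we have data satisfying (A), with the same $\cH$. One prior serves all $n$ if the credibility levels increase with $n$.

\begin{theorem}\label{thm:sequence}
Let $B_n$ be bands and let $\delta_n(f)=\P_f\{f\notin B_n\}$. Let $0<\alpha_n\le1/4$ and $\lambda_n>0$. There is a single prior whose credible bands $C_n$, of levels $1-\alpha_n$, satisfy
\[
\sum_n\P_f\{f\notin C_n\}+\sum_n\lambda_n\,\P_f\{W(C_n)>2W(B_n)\}\ \le\ \sum_n\alpha_n+\sum_n\frac{\lambda_n\delta_n(f)}{\alpha_n}
\]
for every $f\in\cH$.
\end{theorem}

In Example \ref{ex:holder}, this gives one prior whose credible bands contain any self-similar $f$ at all sample sizes simultaneously, with probability at least $1-\alpha-\varepsilon$, and have width of order $\rho_n(\beta)$.

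Adaptive estimation with one prior is harder. For the functions that defeat every adaptive band, the right side in Theorem \ref{thm:sequence} can be infinite. We get around this by comparing $f$, at each sample size, with a nearby function that stops being deceptive soon afterward.

\begin{theorem}[One Prior for Adaptive Contraction]\label{thm:contract}
Let $X_1,X_2,\ldots$ be independent with common law $\P_f$, where (A) holds for one observation. Assume the following.
\begin{enumerate}
\item For some $A$ and all $0<t\le1$, $\cH$ has a $t$-net in total variation with at most $\exp(At^{-A})$ points.
\item $\cH_1,\cH_2,\ldots$ are nonempty closed subsets of $\cH$, and of any two, one contains the other.
\item For some loss $d$, estimators $\hat f_n$, numbers $\rho_{n,i}$ and $c>0$, we have for each $i$ and all large $n$
\[
\sup_{f\in\cH_i}\P_f\{d(\hat f_n,f)>\rho_{n,i}\}\le n^{-c}.
\]
\end{enumerate}
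Let $\bar n$ be the largest power of 2 not exceeding $n$. Then there is a single prior such that, for every $i$,
\[
\Pi\{g:\ d(g,f)>2\rho_{\bar n,i}\mid X_1,\ldots,X_n\}\to0 .
\]
The convergence holds almost surely for each $f\in\cH_i$, and in probability uniformly over $\cH_i$.
\end{theorem}

The theorem has no prior mass condition and assumes no relation between $d$ and the Hellinger distance. In Example \ref{ex:holder}, it gives one prior that attains the exact rate $\rho_n(\beta)$ for every rational $\beta$.

\section{Proofs}\label{sec:proofs}

We use the following inequality of Fan (1972). Let $\mathcal K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\Phi:\mathcal K\times\mathcal K\to\R$ be lsc in its first argument and quasiconcave in its second, with $\Phi(\pi,\pi)\le0$ for all $\pi$. Then there is a $\pi$ with $\Phi(\pi,\nu)\le0$ for all $\nu$.

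\begin{lemma}\label{lem:fixed}
Let $\cH$ be a compact metric space. Let $\varphi(\pi,f)\in[0,\infty]$ be lsc in $\pi\in\cP$ and Borel in $f$, and let $b:\cH\to[0,\infty]$ be Borel. Suppose that
\begin{equation}\label{eq:average}
\int\varphi(\pi,f)\,\pi(df)\le\int b\,d\pi\qquad\text{for all }\pi\in\cP .
\end{equation}
Then there is a $\pi\in\cP$ with $\varphi(\pi,f)\le b(f)$ for all $f$.
\end{lemma}

\begin{proof}
The set $\cP$ is compact, convex and metrizable. For an integer $m$, let $\varphi_m=\min(\varphi,m)$ and
\[
\Phi(\pi,\nu)=\max\Bigl\{-1,\ \int\varphi_m(\pi,f)\,\nu(df)-\int b\,d\nu\Bigr\}.
\]
This function is real valued. It is lsc in $\pi$ by Fatou's lemma, and its superlevel sets in $\nu$ are convex. By (\ref{eq:average}), $\Phi(\pi,\pi)\le0$. Apply Fan's inequality and take $\nu$ to be a point mass. It follows that
\[
\mathcal K_m=\{\pi:\ \varphi_m(\pi,f)\le b(f)\text{ for all }f\}
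\]
is nonempty. The sets $\mathcal K_m$ are closed and decreasing, so they have a common point.
\end{proof}

\begin{lemma}\label{lem:lsc}
Assume (A), and let $\ell(y,\nu)\ge0$ be Borel and lsc in $\nu$. Then $\E_f\,\ell(Y,\Pi)$ is an lsc function of the prior, for every $f$. The same holds if $\ell$ is an lsc function of finitely many posteriors, computed from parts of the data that each satisfy (A).
\end{lemma}

\begin{proof}
Let $\mu$ be one of the laws $\P_f$, and let $p_g(y)>0$ be jointly measurable densities with respect to $\mu$. Suppose that $\pi_k\to\pi$, and let $h$ be a continuous function on $\cH$. The map $g\mapsto h(g)p_g$ is continuous from $\cH$ to $L^1(\mu)$. By a partition of unity, it is a uniform limit of finite sums $\sum_l\chi_l(g)u_l$ with $\chi_l$ continuous and $u_l\in L^1(\mu)$. Hence
\[
\int h(g)p_g\,\pi_k(dg)\to\int h(g)p_g\,\pi(dg)\quad\text{in }L^1(\mu).
\]
By a diagonal argument, every subsequence has a further subsequence along which this convergence holds almost everywhere, for all $h$ in a countable dense set that contains $h=1$. The limit for $h=1$ is positive and finite almost everywhere. So the posteriors converge weakly along that subsequence, $\P_f$-almost surely. Fatou's lemma gives the first claim. For the second, extract subsequences finitely many times.
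\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:miss}]
(a) Let $d_1$ be the Wasserstein distance, which metrizes $\cP$. The mean is 1-Lipschitz for $d_1$. For the interquartile mean,
\[
|c_\nu(x)-c_{\nu'}(x)|\le2\int_0^1|Q_\nu(x,u)-Q_{\nu'}(x,u)|\,du\le2d_1(\nu,\nu').
\]
So both centers are continuous in $\nu$. By (\ref{eq:C}), $f\notin C_\nu$ if and only if
\[
\nu\{g:\ \|g-c_\nu\|<\|f-c_\nu\|\}>1-\alpha .
\]
Let $(f_k,\nu_k)\to(f,\nu)$ and $s<\|f-c_\nu\|$. For large $k$, the set in braces for $(f_k,\nu_k)$ contains the open ball of radius $s$ around $c_\nu$. By the portmanteau theorem, the left side is lsc in $(f,\nu)$. Thus $\{f\notin C_\nu\}$ is open. Right continuity gives $\nu(C_\nu)\ge1-\alpha$.

(b) Since $\nu(B^c)<1/4$, every quantile $Q_\nu(x,u)$ with $1/4\le u\le3/4$ lies in $B(x)$. So does $c_\nu(x)$. Then every $g\in B$ has $\|g-c_\nu\|\le W(B)$. As $\nu(B)>1-\alpha$, we get $r_\nu\le W(B)$.

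(c) The sets $\{g:g(x)\ge t\}$ and $\{g:g(x)\le t\}$ are closed, so their probabilities are upper semicontinuous in $\nu$. Hence $\one\{f(x)\notin I_\nu(x)\}$ is lsc in $\nu$. Its $\nu$-expectation is at most $2\tau$. Averages and finite maxima preserve lower semicontinuity.

(d) If $t>U(x)$ then $\nu\{g(x)\ge t\}<\tau$, so $t\notin I_\nu(x)$. The case $t<L(x)$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Remark \ref{rem:keep}]
Let $\varphi(\pi,f)$ and $b(f)$ be the left and right sides of (\ref{eq:main}). The map $\nu\mapsto\int\Delta(g,y)\,\nu(dg)$ is lsc, so $\varphi$ is lsc in $\pi$ by Lemma \ref{lem:lsc}. Both functions are Borel in $f$ by Tonelli's theorem.

Let $f\sim\pi$ and $Y\sim\P_f$. The conditional law of $f$ given $Y$ is $\Pi$. Therefore
\[
\E\bigl[a(Y)M(f,\Pi)\bigr]\le\alpha\,\E\,a(Y),\qquad \E\int\Delta(g,Y)\,\Pi(dg\mid Y)=\E\,\Delta(f,Y).
\]
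This is (\ref{eq:average}), and Lemma \ref{lem:fixed} proves the theorem.

For the remark, put $\pi=\varepsilon\pi_0+(1-\varepsilon)\pi_1$. Since $\varphi\ge0$,
\[
\int\varphi(\pi,f)\,\pi_1(df)\le\frac{1}{1-\varepsilon}\int b\,d\pi=\int b\,d\pi_1+\frac{\varepsilon}{1-\varepsilon}\int b\,d\pi_0 .
\]
Now apply Lemma \ref{lem:fixed} with $\pi_1$ as the variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Keep the notation $\varphi$ and $b$. Choose $f_0$ with $b(f_0)<\infty$, and $t>0$ with $t\,b(f_0)\le\varepsilon$. Let $\cH^*=\cH\cup\{\infty\}$ be the one-point compactification. For a distribution $\pi_1$ on $\cH^*$, let $\pi$ be the normalization of $t\delta_{f_0}+\pi_1|_{\cH}$.

For each $y$, the Gaussian likelihood $p_g(y)$ is continuous in $g$ and vanishes at infinity. Hence $\int_{\cH}h(g)p_g(y)\,\pi_1(dg)$ is continuous in $\pi_1$ for every bounded continuous $h$. The atom at $f_0$ keeps the denominator in Bayes' formula positive. So the posterior under $\pi$ is weakly continuous in $\pi_1$, and $\varphi(\pi,f)$ is lsc in $\pi_1$.

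Set $\varphi(\pi,\infty)=b(\infty)=0$. Inequality (\ref{eq:average}) holds for $\pi$ as before. Since $\varphi\ge0$, it gives
\[
\int\varphi(\pi,f)\,\pi_1(df)\le t\,b(f_0)+\int b\,d\pi_1\le\int(b+\varepsilon)\,d\pi_1 .
\]
Apply Lemma \ref{lem:fixed} on $\cH^*$.

For the last claim, only the continuity of $c_\nu$ needs a new argument. Under weak convergence, quantile functions converge almost everywhere and stay bounded on $[1/4,3/4]$. Dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:risk}]
Take $a=0$ and $\Delta(g,y)=d(g,\hat f(y))^p$ in Theorem \ref{thm:main}. Then use $d(g,f)\le d(g,\hat f)+d(\hat f,f)$ and Minkowski's inequality.

For sharpness, let $\cH=\{-1,1\}^m$ with the supremum norm, and let $\P_f$ not depend on $f$. The estimator $0$ has risk 1. Some $f$ has prior mass at most $2^{-m}$, and its posterior risk is at least $2(1-2^{-m})^{1/p}$. Let $m\to\infty$.
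\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The pairs $(f,Y)$ and $(f',Y)$ have the same law. So with probability at least $1-2\delta-\gamma$, both $f$ and $f'$ lie in $B$ and $W(B)\le w(f)$. On this event $\|f-f'\|\le w(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let
\[
\varphi(\pi,f)=\P_f\{f\notin C\}+\eta^{-1/2}\,\E_f\,\Pi\{\|g-f\|>w(f)\mid Y\}.
\]
This is lsc in $\pi$ by Lemma \ref{lem:lsc}, and its $\pi$-average is at most $\alpha+\sqrt\eta$. By Lemma \ref{lem:fixed}, some prior has $\varphi(\pi,f)\le\alpha+\sqrt\eta$ for all $f$. This gives the coverage bound. It also gives
\[
\E_f\,\Pi\{\|g-f\|>w(f)\mid Y\}\le\alpha\sqrt\eta+\eta .
\]
By Markov's inequality, this posterior probability is less than $\alpha$ except with probability $\sqrt\eta+\eta/\alpha$. Apply Lemma \ref{lem:miss}(b) to the band $f\pm w(f)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:match} and \ref{thm:pointwise}]
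Take $a=1$ and $\Delta(g,y)=\delta^{-1/2}\one\{g\notin B(y)\}$, which is lsc because $B(y)$ is closed. If $\P_f\{f\notin B\}\le\delta$, then (\ref{eq:main}) gives
\[
\E_fM(f,\Pi)\le\alpha+\sqrt\delta,\qquad \E_f\,\Pi(B^c\mid Y)\le\alpha\sqrt\delta+\delta .
\]
Theorem \ref{thm:match} follows from Markov's inequality at level $\alpha$ and Lemma \ref{lem:miss}(a,b). Theorem \ref{thm:pointwise}(b) follows from Markov's inequality at level $\tau$ and Lemma \ref{lem:miss}(c,d).

For Theorem \ref{thm:pointwise}(a), take $\Delta(g,y)=\delta^{-1/2}\xi\{x:g(x)\notin B(x)\}$. Apply Markov's inequality at level $\tau$ for each $x$, and integrate with respect to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:both}]
Let $\lambda=\varepsilon/2$, and choose $p\in(0,1]$ so small that $(\alpha+\lambda)c^{-p}\le\alpha+\varepsilon$. Take $a=\hat r^{\,p}$ and $\Delta=\lambda\|g-\hat f\|^p$. By (\ref{eq:main}) and Jensen's inequality,
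\[
\E_f\bigl[\hat r^{\,p}\,\one\{f\notin C\}\bigr]+\lambda\,\E_f\int\|g-\hat f\|^p\,\Pi(dg\mid Y)\le(\alpha+\lambda)\,w(f)^p .
\]
The first term is at least $c^pw(f)^p\bigl(\P_f\{f\notin C\}-\P_f\{\hat r<cw(f)\}\bigr)$. This proves the coverage bound.

Since $\|g-f\|^p\le\|g-\hat f\|^p+\|\hat f-f\|^p$, the second term gives
\[
\E_f\int\|g-f\|^p\,\Pi(dg\mid Y)\le Kw(f)^p,\qquad K=2+\alpha/\lambda .
\]
Markov's inequality gives the contraction bound. A second use of it, with Lemma \ref{lem:miss}(b) for the band $f\pm tw(f)$, gives the width bound.
\end{proof}

\begin{proof}[Proof for Example \ref{ex:holder}]
Constants here do not depend on $n$ or $\beta$, and $n$ is large. Let $t_n=8\sqrt{\log n/n}$. Let $\hat f$ keep those $Y_{jk}$ with $2^j\le n$ and $|Y_{jk}|>t_n$, clipped so that $\hat f\in\cH$. Let $\hat\jmath$ be the highest level at which a coefficient is kept, or 0 if there is none. Put $\hat r=t_n2^{\hat\jmath/2}$.

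Let $G$ be the event that $|Y_{jk}-f_{jk}|\le t_n/2$ whenever $2^j\le n$. Then $\P_f(G^c)\le n^{-6}$. On $G$, each coefficient with $2^j\le n$ is estimated with error at most $\min(3t_n/2,|f_{jk}|)$. Also, a coefficient is kept only if $|f_{jk}|>t_n/2$. Hence, on $G$ and for $f\in\cH(\beta)$,
\[
\|\hat f-f\|\lesssim\sum_j2^{j/2}\min\bigl(t_n,2^{-j(\beta+1/2)}\bigr)+n^{-\beta}\lesssim\rho_n(\beta),\qquad \hat r\lesssim\rho_n(\beta).
\]
Off $G$, both quantities are $O(\sqrt{\log n})$. So the hypotheses of Theorem \ref{thm:both} hold with $w(f)$ a constant multiple of $\rho_n(\beta(f))$, where $\beta(f)$ is the largest $\beta\le\beta_1$ with $f\in\cH(\beta)$.

Let $f$ be self-similar with exponent $\beta$. Let $J$ be the largest level with $R_02^{-J(\beta+1/2)}>3t_n/2$. Then $N\le J$ and $2^J\le n$. On $G$, some coefficient at a level in $(J-N,J]$ is kept. Therefore $\hat r\gtrsim t_n2^{J/2}\gtrsim\rho_n(\beta)\gtrsim w(f)$, and Theorem \ref{thm:both} gives the claims.

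For the remark after Theorem \ref{thm:sequence}, let $B_n$ be $\hat f$ plus or minus a large multiple of $\hat r$ when $n\ge n_0$, and the whole space otherwise. Then $\delta_n(f)\le n^{-6}$ for self-similar $f$. Take $\alpha_n=\alpha/(n(n+1))$, $\lambda_n=n^2$ and $n_0$ large.

For the remark after Theorem \ref{thm:contract}, regard the data as the average of $n$ independent observations with unit noise. For one observation, total variation is bounded by the $L^2$ distance. The first hypothesis then follows by rounding coefficients, and the third was shown above.
\end{proof}

\begin{proof}[Proof for Example \ref{ex:sobolev}]
We use the sample splitting construction of Robins and van der Vaart (2006). By adding and subtracting independent noise, form independent copies $Y',Y''$ of the data with noise variance $2/n$.

There is one estimator with mean squared error $O(n^{-2\beta/(2\beta+1)})$ uniformly over $\mathcal S(\beta)$, for each $\beta$. The blockwise Stein estimator is an example (Tsybakov 2009, Chapter 3). Compute it from $Y'$, project it onto the convex set $\cH$, and call the result $\hat f$.

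Let $k=\lceil n^{2/(4\beta_0+1)}\rceil$ and $u=\sqrt k/n$. Define
\[
D=\sum_{i\le k}(f_i-\hat f_i)^2,\qquad V=\sum_{i\le k}\bigl\{(Y_i''-\hat f_i)^2-2/n\bigr\},\qquad \hat r^2=\max(V,0)+u .
\]
Then $\|\hat f-f\|^2\le D+4R^2k^{-2\beta_0}\le D+4R^2u$. Given $Y'$, the statistic $V$ has mean $D$ and variance at most $8u^2+8Du$.

If $D\ge u$, Chebyshev's inequality gives $\P_f\{V<D/2\mid Y'\}\le64u/D$, so $\E_f(D/\hat r^2\mid Y')\le66$. If $D<u$, then $D/\hat r^2\le1$. Consequently, for all $f\in\cH$,
\[
\E_f\frac{\|\hat f-f\|^2}{\hat r^2}\le K:=66+4R^2,\qquad \E_f\,\hat r^2\lesssim u+\E_f\|\hat f-f\|^2 .
\]

Apply Theorem \ref{thm:main} with $a=1$ and $\Delta=(\varepsilon/K)\|g-\hat f\|^2/\hat r^2$. It gives $\P_f\{f\notin C\}\le\alpha+\varepsilon$. By (\ref{eq:C}), the posterior puts mass at least $\alpha$ at distance at least $r_\Pi$ from its mean. Hence $\alpha r_\Pi^2\le\int\|g-\hat f\|^2\,d\Pi$, and (\ref{eq:main}) gives
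\[
\E_f(r_\Pi^2/\hat r^2)\le\frac{K(\alpha+\varepsilon)}{\alpha\varepsilon}.
\]
The Cauchy--Schwarz inequality now bounds $\E_f\,r_\Pi$ by a constant times $(\E_f\,\hat r^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sequence}]
Let $\Pi_n$ be the posterior at sample size $n$, and define
\[
\varphi(\pi,f)=\sum_n\Bigl[\P_f\{f\notin C_n\}+\frac{\lambda_n}{\alpha_n}\,\E_f\,\Pi_n(B_n^c)\Bigr].
\]
Let $b(f)$ be the right side in the theorem. A sum of nonnegative lsc functions is lsc, and (\ref{eq:average}) holds term by term. Apply Lemma \ref{lem:fixed}. By Lemma \ref{lem:miss}(b), $\one\{W(C_n)>2W(B_n)\}\le\Pi_n(B_n^c)/\alpha_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
The argument has four parts. Let $v(f,g)$ be the total variation distance for one observation. We may assume that $c\le1$.

\medskip\noindent{\sf Part I. A pilot estimator.}
The minimum distance estimator of Yatracos (1985), built on a $t$-net with $N$ points, has total variation error at most $3t+4\Gamma$. Here $\Gamma$ is the largest deviation of the empirical measure from $\P_f$ over a fixed collection of at most $N^2$ events. Take $t=n^{-1/(A+3)}$. By Hoeffding's inequality, $\P_f\{\Gamma>t\}\le2\exp(2At^{-A}-2nt^2)$. Hence there are $s\in(0,1)$ and estimators $\tilde f_n$ such that, for large $n$,
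\begin{equation}\label{eq:pilot}
\sup_{f\in\cH}\P_f\{v(\tilde f_n,f)>n^{-s}\}\le n^{-c}.
\end{equation}
Put $K=4/s$.

\medskip\noindent{\sf Part II. The prior.}
Let $\kappa_i=\sum_{j:\,\cH_j\subset\cH_i}3^{-j}$. Then $0<\kappa_i<1$, and $\kappa_j<\kappa_i$ whenever $\cH_j$ is a proper subset of $\cH_i$. Let $\omega_{i,k}=\exp(k^{\kappa_i})$. For each $j$, choose an integer $k_j$ so large that:
\begin{enumerate}
\item[(i)] $k_j\ge2(j+1)/s$;
\item[(ii)] inequality (\ref{eq:pilot}), and the third hypothesis for $\cH_j$, hold for all $n\ge2^{k_j}$;
\item[(iii)] $\sum_{k\ge k_j}k\,\omega_{j,k}2^{-ck}\le2^{-j}$;
\item[(iv)] $x^{\kappa_j}\le\frac12(x/K)^{\kappa_i}$ for all real $x\ge k_j$ and all $i<j$ with $\kappa_i>\kappa_j$.
\end{enumerate}
For $k\ge k_i$, define the following function of $g$ and of the first $2^k$ observations:
\[
\Delta_{i,k}(g)=\one\{v(\tilde f_{2^k},\cH_i)\le2^{-sk}\}\ \one\{d(g,\hat f_{2^k})>\rho_{2^k,i}\}.
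\]
It is lsc in $g$. Define the event
\[
E_{i,k}=\Bigl\{\max_{2^k\le n<2^{k+1}}\int\Delta_{i,k}(g)\,\Pi(dg\mid X_1,\ldots,X_n)>\frac1k\Bigr\}.
\]
By Lemma \ref{lem:lsc}, $\P_f(E_{i,k})$ is lsc in the prior.

When $f$ is drawn from the prior, the integrals in $E_{i,k}$ form a nonnegative martingale in $n$ with mean $\E\,\Delta_{i,k}(f)$. Doob's inequality gives $\P(E_{i,k})\le k\,\E\,\Delta_{i,k}(f)$. By Lemma \ref{lem:fixed}, there is therefore a prior such that, for every $g\in\cH$,
\begin{equation}\label{eq:budget}
\sum_j\sum_{l\ge k_j}\omega_{j,l}\,\P_g(E_{j,l})\ \le\ b(g):=\sum_j\sum_{l\ge k_j}l\,\omega_{j,l}\,\E_g\Delta_{j,l}(g).
\end{equation}
We fix this prior.

If $g\in\cH_j$, then $\E_g\Delta_{j,l}(g)\le2^{-cl}$ by the third hypothesis. If $v(g,\cH_j)>2^{1-sl}$, the same bound holds by (\ref{eq:pilot}). So, by (iii),
\begin{equation}\label{eq:b}
b(g)\le1+\sum_{(j,l)\in\mathcal D(g)}l\,\omega_{j,l},
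\end{equation}
where $\mathcal D(g)=\{(j,l):\ l\ge k_j,\ g\notin\cH_j,\ v(g,\cH_j)\le2^{1-sl}\}$.

\medskip\noindent{\sf Part III. A nearby function with small $b$.}
The sum in (\ref{eq:b}) may be infinite at the true $f$. We move to a nearby point by a penalized minimization, in the spirit of Ekeland (1974). Fix $i$, $f\in\cH_i$ and $k\ge k_i$. Let $f^\circ$ minimize
\[
v(f,g)+4^{-k}\sum_j2^{-j}\,\one\{g\notin\cH_j\}
\]
over $g\in\cH_i$. A minimizer exists because this function is lsc and $\cH_i$ is compact. Comparison with $g=f$ shows that $v(f,f^\circ)\le4^{-k}$.

Suppose that $f^\circ\notin\cH_j$. Since the classes form a chain, every class that contains $f^\circ$ contains $\cH_j$. In particular, $\cH_j$ is a proper subset of $\cH_i$, and so $\kappa_j<\kappa_i$. Moreover, the penalty at any $g\in\cH_j$ is smaller than the penalty at $f^\circ$ by at least $4^{-k}2^{-j}$. Minimality and the triangle inequality now give
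\[
v(f^\circ,\cH_j)\ge4^{-k}2^{-j}.
\]

If $(j,l)\in\mathcal D(f^\circ)$, it follows that $sl\le2k+j+1$. By (i), $j+1\le sl/2$. Hence
\[
j\le k_j\le l\le Kk ,
\]
and $\mathcal D(f^\circ)$ has at most $(Kk)^2$ elements.

For such a pair with $j>i$, condition (iv) with $x=Kk$ gives $l^{\kappa_j}\le\frac12k^{\kappa_i}$. For the finitely many $j<i$ with $\kappa_j<\kappa_i$, the same bound holds once $k$ exceeds a threshold that depends only on $i$. For such $k$, (\ref{eq:b}) gives
\[
b(f^\circ)\le1+(Kk)^3\exp(k^{\kappa_i}/2).
\]

\medskip\noindent{\sf Part IV. Conclusion.}
The event $E_{i,k}$ depends only on the first $2^{k+1}$ observations. Their laws under $f$ and under $f^\circ$ differ by at most $2^{k+1}4^{-k}$ in total variation. Applying (\ref{eq:budget}) at $f^\circ$, we obtain, for large $k$,
\[
\sup_{f\in\cH_i}\P_f(E_{i,k})\le2^{1-k}+\bigl(1+(Kk)^3\bigr)\exp(-k^{\kappa_i}/2).
\]
This is summable in $k$.

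For $f\in\cH_i$, except with probability $2^{1-ck}$, we have both $v(\tilde f_{2^k},\cH_i)\le2^{-sk}$ and $d(\hat f_{2^k},f)\le\rho_{2^k,i}$. In that case $d(g,f)>2\rho_{2^k,i}$ implies $\Delta_{i,k}(g)=1$. If in addition $E_{i,k}$ does not occur, then
\[
\Pi\{d(g,f)>2\rho_{2^k,i}\mid X_1,\ldots,X_n\}\le1/k\qquad\text{for all }2^k\le n<2^{k+1}.
\]
This proves uniform convergence in probability. The Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\section{Discussion}

At a given sample size, the limits on adaptive credible bands are the limits on adaptive confidence bands. The known failures of coverage in problems where honest sets exist are therefore failures of particular priors. By Remark \ref{rem:keep}, such a prior can be repaired by mixing it with another.

Some condition like compactness is needed. If $\cH=\R$ and the data carry no information, every credible interval is bounded and none is honest. Theorem \ref{thm:all} avoids this because the Gaussian likelihood vanishes at infinity.

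We leave three questions open. The first is computational. Our priors come from a fixed point theorem, and we do not know when they can be found, or sampled from, efficiently.

The second concerns a fixed prior. Theorem \ref{thm:match} uses a fixed credibility level but lets the prior depend on $n$. Theorem \ref{thm:sequence} fixes the prior but lets the level tend to one. We have not shown that both can be held fixed.

The third concerns a continuum of classes. Theorem \ref{thm:contract} gives exact rates on a countable chain. A class outside the chain inherits only the rates of the larger classes in it. We do not know which further conditions would give exact rates for all classes with one prior.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Armstrong, T. B. (2021). Adaptation bounds for confidence bands under self-similarity. \emph{Bernoulli}, 27, 1348--1370.

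Aronow, P. M. and Lopatto, P. (2026). Adaptive confidence sets for binary regression without design smoothness. arXiv:2608.01309.

Bull, A. D. (2012). Honest adaptive confidence bands and self-similar functions. \emph{Electron. J. Stat.}, 6, 1490--1516.

Cai, T. T. and Low, M. G. (2006). Adaptive confidence balls. \emph{Ann. Statist.}, 34, 202--228.

Cai, T. T., Low, M. and Ma, Z. (2014). Adaptive confidence bands for nonparametric regression functions. \emph{J. Amer. Statist. Assoc.}, 109, 1054--1070.

Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.}, 42, 2058--2091.

Castillo, I. and Ro\v{c}kov\'a, V. (2021). Uncertainty quantification for Bayesian CART. \emph{Ann. Statist.}, 49, 3482--3509.

Cox, D. D. (1993). An analysis of Bayesian inference for nonparametric regression. \emph{Ann. Statist.}, 21, 903--923.

Duanmu, H., Roy, D. M. and Smith, A. (2023). Existence of matching priors on compact spaces. \emph{Biometrika}, 110, 763--776.

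D\"umbgen, L. (2003). Optimal confidence bands for shape-restricted curves. \emph{Bernoulli}, 9, 423--449.

Ekeland, I. (1974). On the variational principle. \emph{J. Math. Anal. Appl.}, 47, 324--353.

Fan, K. (1972). A minimax inequality and applications. In \emph{Inequalities III} (O. Shisha, ed.), 103--113. Academic Press, New York.

Freedman, D. (1999). On the Bernstein--von Mises theorem with infinite-dimensional parameters. \emph{Ann. Statist.}, 27, 1119--1141.

Genovese, C. and Wasserman, L. (2008). Adaptive confidence bands. \emph{Ann. Statist.}, 36, 875--905.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.}, 28, 500--531.

Gin\'e, E. and Nickl, R. (2010). Confidence bands in density estimation. \emph{Ann. Statist.}, 38, 1122--1170.

Hoffmann, M. and Nickl, R. (2011). On adaptive inference and confidence bands. \emph{Ann. Statist.}, 39, 2383--2409.

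Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.}, 43, 2259--2295.

Jalal, A., Karmalkar, S., Dimakis, A. G. and Price, E. (2021). Instance-optimal compressed sensing via posterior sampling. In \emph{Proc. 38th International Conference on Machine Learning}.

Levin, L. A. (1976). Uniform tests of randomness. \emph{Soviet Math. Dokl.}, 17, 337--340.

Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.}, 25, 2547--2554.

M\"uller, U. K. and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. \emph{J. Amer. Statist. Assoc.}, 111, 1233--1241.

Naulet, Z. (2022). Adaptive Bayesian density estimation in sup-norm. \emph{Bernoulli}, 28, 1284--1308.

Ray, K. (2017). Adaptive Bernstein--von Mises theorems in Gaussian white noise. \emph{Ann. Statist.}, 45, 2511--2536.

Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. \emph{Ann. Statist.}, 34, 229--253.

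Rousseau, J. and Szab\'o, B. (2020). Asymptotic frequentist coverage properties of Bayesian credible sets for sieve priors. \emph{Ann. Statist.}, 48, 2155--2179.

Shen, X. and Wasserman, L. (2001). Rates of convergence of posterior distributions. \emph{Ann. Statist.}, 29, 687--714.

Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015a). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.}, 43, 1391--1428.

Szab\'o, B., van der Vaart, A. W. and van Zanten, J. H. (2015b). Honest Bayesian confidence sets for the $L^2$-norm. \emph{J. Statist. Plann. Inference}, 166, 36--51.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

Wahba, G. (1983). Bayesian ``confidence intervals'' for the cross-validated smoothing spline. \emph{J. Roy. Statist. Soc. B}, 45, 133--150.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13, 768--774.

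\endgroup
\end{document}
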